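\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{numbered}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{ :}{ }{\thmnumber{#2.} \thmname{#1}}
\theoremstyle{numbered}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Proof}{\noindent\textsc{Proof:}\ }
\newcommand{\carre}{\hfill$\Box$\medskip}

\begin{document}

\title[sections of semistable sheaves on the plane]
{on the number of sections of semistable sheaves on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

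\begin{abstract}
We compute the optimal Clifford bound for semistable sheaves of arbitrary
positive rank on the complex projective plane, for an explicit set of slopes of
density one. Away from an interval attached to each exceptional bundle, the bound
is given by the Dr\'ezet--Le Potier curve. Inside these intervals a second fractal
appears, obtained by projecting this curve from the exceptional bundle. The
sheaves which attain it are cokernels of stable Kronecker modules. We specify the
slopes for which the optimal bound remains unknown.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\PP^2$ be the complex projective plane. For a coherent sheaf $E$ on $\PP^2$ we
write $r(E)$ for the rank, $d(E)$ for the degree and $\mu(E)=d(E)/r(E)$ for the
slope. Stability and semistability are always meant in the sense of slopes. For a
rational number $\mu\ge0$ put
\[
\beta(\mu)=\sup\Big\{\frac{h^0(E)}{r(E)}\ ;\ E\text{ semistable},\ r(E)>0,\ \mu(E)\le\mu\Big\}.
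\]
This is the smallest constant such that $h^0(E)\le\beta(\mu)\,r(E)$ for all torsion
free sheaves with $\mu_{\max}(E)\le\mu$. To compute $\beta$ is to find the optimal
form of Clifford's theorem, or of the Le Potier--Simpson estimate, on the plane.

For sheaves of dimension one, a Clifford theorem was conjectured by Dr\'ezet and
Maican \cite{DM}, after they had classified such sheaves on quartics. The sharp
bound in that case is due to Choi and Chung \cite{CC}. In positive rank, following
work of Gould, Liu and Lee \cite{GLL}, Coskun, Huizenga and Raha \cite{CHR} proved
\begin{equation}\label{chr}
\beta(\mu)\le(m+1)\Big(\mu+1-\frac m2\Big),\qquad m=\lfloor\mu\rfloor .
\end{equation}
Only twisted Steiner bundles attain this bound. They can be semistable only if
$\mu-m>(\sqrt5-1)/2$ or if $\mu-m$ belongs to the Fibonacci sequence
$0,\frac12,\frac35,\dots$ The Brill--Noether loci close to the bound \eqref{chr} are
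studied in \cite{CHR} and \cite{Wa}.

Here we compute $\beta$ for most of the other slopes. The following table gives
some of the values we obtain. Its last column describes a sheaf $E$ which attains
the value.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|l|}
\hline
$\mu$ & bound \eqref{chr} & $\beta(\mu)$ & extremal sheaf\\
\hline
$1/4$ & $5/4$ & $21/20$ & $0\to\OO(-5)\to21\OO\to E\to0$\\
$3/10$ & $13/10$ & $43/40$ & $0\to3\OO(-4)\to43\OO\to E\to0$\\
$5/16$ & $21/16$ & $13/12$ & $0\to V\to52\OO\to E\to0$, \ $r(V)=4$\\
$7/22$ & $29/22$ & $12/11$ & $0\to\Omega^1(-2)\to24\OO\to E\to0$\\
$1/3$ & $4/3$ & $10/9$ & $0\to\OO(-3)\to10\OO\to E\to0$\\
\hline
$4/9$ & $13/9$ & $11/9$ & $E$ stable, $r(E)=9$, $\chi(E)=11$\\
\hline
$69/125$ & $194/125$ & $189/125$ & $0\to\OO(-6)\to63\,T_{\PP^2}(-1)\to E\to0$\\
$6/5$ & $17/5$ & $108/35$ & $0\to\OO(-6)\to36\OO(1)\to E\to0$\\
\hline
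\end{tabular}
\end{center}

\medskip

Chapter 2 collects the tools. Chapters 3, 4 and 5 contain the proofs of Theorems
\ref{A}, \ref{C} and \ref{B} respectively. We now state these results.

\subsection{Slopes outside the shadows}\label{intro1}

Let $E_\alpha$ be the exceptional bundle of slope $\alpha$, let $r_\alpha$ be its
rank, and put $h_\alpha=\chi(E_\alpha)/r_\alpha$. Dr\'ezet and Le Potier \cite{DLP}
attach to $\alpha$ an open interval $I_\alpha$ with center $\alpha$, in such a way
that each rational number lies in exactly one $I_\alpha$ (cf.\ \ref{exc}). For
$y\in I_\alpha$ put
\begin{equation}\label{psi}
\psi(y)=h_\alpha-\frac1{r_\alpha^2}+
\begin{cases}
\alpha\,(y-\alpha)&\text{if }y\le\alpha,\\
(\alpha+3)(y-\alpha)&\text{if }y\ge\alpha .
\end{cases}
\end{equation}
Put also $\psi^*(\alpha)=h_\alpha$, and $\psi^*(y)=\psi(y)$ if $y$ is not an exceptional
slope. By \cite{DLP}, $\psi^*(y)$ is the largest value of $\chi/r$ for semistable
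sheaves of slope $y$. In particular $\beta\ge\psi^*$.

Let $\alpha\ge0$. The \emph{shadow} $S_\alpha$ is the set of $\mu\in I_\alpha$,
$\mu\ge\alpha$, at which the graph of $\psi$ lies strictly below the line through
$(-3,0)$ and $(\alpha,h_\alpha)$. Explicitly, it is given by
\[
\alpha\le\mu<\alpha+w_\alpha,\qquad
w_\alpha=\frac{\alpha+3}{r_\alpha^2\big((\alpha+3)^2-h_\alpha\big)} .
\]
For instance $S_0=[0,3/8)$ and $S_1=[1,17/13)$.

\begin{theorem}\label{A}
Let $\mu>0$ be a rational number which lies in no shadow. Then $\beta(\mu)=\psi(\mu)$.
More precisely, for every $r>0$ such that $r\mu$ is an integer, the maximum of
$h^0(E)$ over the semistable sheaves of rank $r$ and slope $\mu$ is
$\lfloor r\psi(\mu)\rfloor$.

For each integer $m\ge0$ the shadows in $[m,m+1)$ have total length at most
$3/(m+5)$.
\end{theorem}

At the left end of a shadow we have $\beta(\alpha)=h_\alpha$ (cf.\ \ref{line}).

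\subsection{Slopes in a shadow}\label{intro2}

Let $\mu\in I_\alpha$ be rational with $\mu>\alpha$. Let $L$ be the affine function
such that $L(\alpha)=h_\alpha$ and $L(\mu)=\psi(\mu)$. We follow its graph to the left
until it meets the invariants of a semistable sheaf, and define $\kappa=\kappa(\mu)$ by
\begin{equation}\label{kappa}
-\kappa=\max\{y\in\Q\ ;\ y<\alpha,\ \psi^*(y)\ge L(y)\}.
\end{equation}
The maximum exists by \ref{max}. The function $\kappa$ is a kind of staircase, whose
steps have exceptional slopes as heights.

Two conditions enter the statement. We say that $\mu$ \emph{lies in a gap} if
$\kappa$ is an exceptional slope and
\[
\tau<\chi(E_\alpha\otimes E_\kappa)<\tau+\frac1\tau,\qquad\text{where}\quad
\tau=\frac{r_\kappa(\mu+\kappa)}{r_\alpha(\mu-\alpha)} .
\]
We say that $\kappa$ is \emph{regular} if $\kappa\in I_\eta$ for an exceptional slope
$\eta\ge6$, and $\kappa$ does not belong to the open interval
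$\big(\eta,\ \eta+2/(\eta r_\eta^2)\big)$.

\begin{theorem}\label{B}
Let $\mu\in S_\alpha$ be rational, $\mu\ne\alpha$. Then $\kappa\ge3$, and the
following hold.

(i) If $\alpha=0$, or $\kappa=3$, or $\kappa$ is regular, then
\[
\beta(\mu)\ \le\ h_\alpha\,\frac{\mu+\kappa}{\alpha+\kappa} .
\]

(ii) If $\mu$ does not lie in a gap, there is a stable sheaf $E$ of slope $\mu$ with
$h^0(E)/r(E)\ge h_\alpha(\mu+\kappa)/(\alpha+\kappa)$.
\end{theorem}

In particular, every semistable sheaf of slope $0<\mu<3/8$ satisfies
\[
h^0(E)\ \le\ r(E)+\frac{d(E)}{\kappa(\mu)},
\]
and outside the gaps equality is attained by a stable sheaf. The gaps in $S_0$
are contained in the intervals
\[
\Big(\frac d{n-r},\ \frac d{\xi-r}\Big),\qquad \xi=\frac{n+\sqrt{n^2-4}}2,
\]
where $r$, $d$, $n$ are the rank, degree and Euler characteristic of an exceptional
bundle of slope at least $3$. Numerically, their total length is about $0.008$.

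\subsection{Morphisms from an exceptional bundle}

The case $\alpha=0$ of Theorem \ref{B} is part of a statement which holds for all
exceptional bundles.

\begin{theorem}\label{C}
Let $\alpha$ be an exceptional slope and let $\mu\in I_\alpha$ be rational,
$\mu>\alpha$. Every torsion free sheaf $E$ with $\mu_{\max}(E)\le\mu$ satisfies
\[
\dim\Hom(E_\alpha,E)\ \le\ \frac{r(E)}{r_\alpha}\cdot\frac{\mu+\kappa}{\alpha+\kappa} .
\]
If $\mu$ does not lie in a gap, equality holds for a stable sheaf $E$ of slope $\mu$
which has a resolution
\[
0\lra V\otimes\C^b\lra E_\alpha\otimes\C^a\lra E\lra0 ,
\]
where $V$ is a stable bundle of slope $-\kappa$.
\end{theorem}

\subsection{Related work and remaining cases}

Our main tool is the kernel of the evaluation map, as in \cite{La}. The model for
small slopes is the theorem of Brambila-Paz, Grzegorczyk and Newstead on curves
\cite{BGN}. Lemma \ref{cover} is an elementary counterpart of the bounds on $h^0$
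which Feyzbakhsh and Li \cite{FL} obtain from Bridgeland stability. The comparison
between the stability of a Kronecker module and that of its cokernel goes back to
Dr\'ezet \cite{Dr}. For morphisms between multiples of two line bundles the stability
question is studied in \cite{CHS}, and the semistability of the cokernel of
$\OO(-d)\to H^0(\OO(d))^*\otimes\OO$ is classical.

We do not determine $\beta$ everywhere. Its exact value is left open in the gaps,
and at the points of the shadows $S_\alpha$, $\alpha>0$, where $\kappa$ is greater than
$3$ and not regular. At these points we have the upper bound \ref{line}, the
lower bound \ref{B}\,(ii) when it applies, and the monotonicity of $\beta$.

\section{Preliminaries}

\subsection{Notation and duality}

Put $P(x)=(x+1)(x+2)/2$. For a class $X$ of nonzero rank in the Grothendieck group
$K(\PP^2)$, the discriminant $\Delta(X)$ is defined by
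$\chi(X)=r(X)\big(P(\mu(X))-\Delta(X)\big)$. The Riemann--Roch theorem reads
\[
\chi(X,Y)=r(X)\,r(Y)\big(P(\mu(Y)-\mu(X))-\Delta(X)-\Delta(Y)\big).
\]
We denote by $X\mapsto X^\vee$ the involution of $K(\PP^2)$ induced by duality of
vector bundles. It preserves $r$ and $\Delta$, changes the sign of $d$, and satisfies
$\chi(X,Y)=\chi(Y^\vee,X^\vee)$. We write $\hom$ for $\dim\Hom$.

The Harder--Narasimhan filtration of a torsion free sheaf can be refined to a
filtration with stable torsion free quotients. We call these the \emph{stable
factors} of the sheaf, and their slopes the \emph{slopes} of the sheaf. A saturated
subsheaf of a vector bundle on $\PP^2$ is reflexive, hence locally free. If $V$ is a
stable bundle, a locally free subsheaf of $V\otimes\C^b$ of slope $\mu(V)$ has the form
$V\otimes H$ for a subspace $H\subset\C^b$ (cf.\ \cite[1.6]{HL}).

\subsection{Exceptional bundles}\label{exc}

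The following facts are taken from \cite{DLP}. The bundle $E_\alpha$ is stable, with
$\chi(E_\alpha,E_\alpha)=1$ and discriminant $\Delta_\alpha=\frac12(1-r_\alpha^{-2})$.
The set of exceptional slopes contains $\mathbb Z$ and is invariant under
$\alpha\mapsto-\alpha$ and $\alpha\mapsto\alpha+1$. Let $x_\alpha$ be the smaller solution of
$x(3-x)=r_\alpha^{-2}$. Thus
\[
\frac1{3r_\alpha^2}<x_\alpha<\frac1{2r_\alpha^2},\qquad
x_\alpha\le x_0=\frac{3-\sqrt5}2,\qquad \frac1{x_0}=3-x_0 .
\]
The intervals $I_\alpha=(\alpha-x_\alpha,\alpha+x_\alpha)$ are disjoint and cover $\Q$.
Put $\delta(y)=P(-|y-\alpha|)-\Delta_\alpha$ on $I_\alpha$, and $\delta(y)=\frac12$ outside
these intervals. The function $\delta$ is continuous, even and of period $1$.

\begin{theorem}\label{dlp}
\textup{(Dr\'ezet--Le Potier \cite{DLP})} A stable sheaf which is not exceptional satisfies
$\Delta\ge\delta(\mu)$. Conversely, every class in $K(\PP^2)$ of positive rank with
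$\Delta\ge\delta(\mu)$ is the class of a semistable sheaf.
\end{theorem}

\begin{theorem}\label{chw}
\textup{(Coskun--Huizenga--Woolf \cite[\S4]{CHW})} A quadratic irrational number which
lies in no $I_\alpha$ is an endpoint of some $I_\alpha$.
\end{theorem}

The function \eqref{psi} is $\psi=P-\delta$, and this formula extends it continuously to
$\mathbb R$. By \ref{dlp} every stable sheaf $X$ satisfies $\chi(X)\le r(X)\psi^*(\mu(X))$.
By symmetry the class $X^\vee$ satisfies the same inequality. We have
\[
\psi\le\psi^*\le P,\qquad \psi(-3-y)=\psi(y),\qquad \psi^*(-3-y)=\psi^*(y).
\]

\begin{lemma}\label{Vy}
For every $y\in\Q$ there is a stable bundle $V_y$ of slope $y$ with
$\chi(V_y)=r(V_y)\psi^*(y)$.
\end{lemma}

\Proof If $y$ is exceptional we take $V_y=E_y$. Otherwise we take a semistable sheaf
of least rank with slope $y$ and $\chi/r=\psi(y)$. Its stable factors have
$\chi/r\le\psi(y)$, so they all have $\chi/r=\psi(y)$, and there is only one of them.
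The double dual is stable and cannot have larger $\chi$. Hence the sheaf is locally
free.
\carre

Let $g_\alpha$ be the function on $(-\infty,\alpha+x_\alpha)$ given by the right hand
side of \eqref{psi}. Note that $g_\alpha(\alpha)=\frac12\alpha(\alpha+3)+\Delta_\alpha$. If
$\alpha-3<y<\alpha$, stability and Serre duality give $\chi(E_\alpha,V_y)\le0$, which
amounts to $\psi^*(y)\le g_\alpha(y)$. Therefore
\begin{equation}\label{g}
\psi^*(y)\le g_\alpha(y)\qquad\text{for rational }y\in(\alpha-3,\alpha+x_\alpha),\ y\ne\alpha .
\end{equation}

\subsection{Two estimates}

We will need to know that certain lines pass above the graph of $\psi^*$.

\begin{lemma}\label{V1}
Let $\mu\in I_\alpha$, $\mu\ge0$, and let $-3\le z\le-3+x_0$. For every rational
$y\in[0,\mu]$ different from $\alpha$ we have
\[
\frac{\psi^*(y)}{y-z}\ \le\ \frac{\psi(\mu)}{\mu-z} .
\]
\end{lemma}

\Proof We first check that $\alpha(\alpha-z)\ge g_\alpha(\alpha)$. This is clear if
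$\alpha=0$. Otherwise $\alpha>x_0$, and
\[
\alpha(\alpha-z)-g_\alpha(\alpha)\ \ge\ \frac{\alpha^2}2+\Big(\frac32-x_0\Big)\alpha-\frac12\ \ge\ 0,
\]
because the middle term is increasing in $\alpha$ and vanishes at $x_0$. So both affine
functions that make up $g_\alpha$ are nonpositive at $z$, and $g_\alpha(y)/(y-z)$ is
nondecreasing for $y>z$. With \eqref{g} this settles the case $y>\alpha-3$.

Suppose $0\le y\le\alpha-3$. Then $\psi^*(y)/(y-z)\le P(y)/(y+2)\le(\alpha-2)/2$. At
$y_0=\alpha-x_\alpha$ we have $g_\alpha(y_0)=P(y_0)-\frac12>\frac12y_0(y_0+3)$. Hence
$\psi(\mu)/(\mu-z)\ge g_\alpha(y_0)/(y_0-z)>y_0/2>(\alpha-2)/2$.
\carre

\begin{lemma}\label{V2}
Let $\varepsilon\ge3$ be an exceptional slope and let $k\in I_\varepsilon$. Assume that
$k\le\varepsilon$ or $k\ge\varepsilon+2/\big((\varepsilon+3)r_\varepsilon^2\big)$. Put
$\sigma_0=(\psi(k)-1)/k$. Then $\sigma_0\ge1/x_0$, and $\psi^*(y)\le1+\sigma_0y$ for
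every rational $y\in[0,k)$.
\end{lemma}

\Proof The two affine functions that make up $g_\varepsilon$ take at $0$ a value at
most $\frac12\varepsilon(3-\varepsilon)+\Delta_\varepsilon<1$. So $(g_\varepsilon(y)-1)/y$ is
increasing for $y>0$. By \eqref{g} this proves the inequality when $y>\varepsilon-3$,
$y\ne\varepsilon$. Evaluating at $y_0=\varepsilon-x_\varepsilon\ge3-x_0$ we also get
\[
\sigma_0\ \ge\ \frac{y_0+3}2-\frac1{2y_0}\ \ge\ \max\Big(3-x_0,\ \frac\varepsilon2\Big).
\]
If $0\le y\le\varepsilon-3$, then $\psi^*(y)-1\le y(y+3)/2\le\sigma_0y$.

There remains the case $y=\varepsilon<k$. Put $m=(h_\varepsilon-1)/\varepsilon\le(\varepsilon+3)/2$.
Then
\[
\psi(k)-1-mk=(\varepsilon+3-m)(k-\varepsilon)-r_\varepsilon^{-2}\ \ge\ 0,
\]
so $m\le\sigma_0$, as required.
\carre

\subsection{Kronecker modules}\label{KM}

Let $U$, $V$ be vector bundles and let $q=\hom(V,U)$. A morphism
$\varphi:V\otimes\C^b\to U\otimes\C^a$ is the same as a Kronecker module
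$\Hom(V,U)^*\otimes\C^b\to\C^a$. It is \emph{semistable} if
$b\dim H'\ge a\dim H$ for all subspaces $H\subset\C^b$, $H'\subset\C^a$ such that
$\varphi(V\otimes H)\subset U\otimes H'$. It is \emph{stable} if moreover equality holds only for
$(H,H')=(0,0)$ and $(H,H')=(\C^b,\C^a)$. Stable modules exist in each of the
following cases:
\begin{itemize}
\item[(a)] $b=1$ and $a\le q$ (take $a$ linearly independent morphisms);
\item[(b)] $q\ge3$ and $a/b+b/a<q$ (cf.\ \cite{Dr}, \cite[2.4]{DM}).
\end{itemize}

\subsection{The evaluation map}

The next lemma replaces a number of morphisms by an Euler characteristic. It does so by
discarding the relations of low slope.

\begin{lemma}\label{cover}
Let $U$ be an exceptional bundle of slope $\alpha$, let $E$ be a torsion free sheaf,
and let $F\subset E$ be the image of the evaluation map $U\otimes\Hom(U,E)\to E$. There
is an exact sequence of torsion free sheaves
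\[
0\lra R\lra A\lra F\lra0
\]
such that the slopes of $R$ are at most $\alpha-3$, the slopes of $A$ lie in
$[\alpha,\mu_{\max}(E)]$, and $\hom(U,E)\le\chi(U,A)$.
\end{lemma}

\Proof Put $W=\Hom(U,E)$, and let $N$ be the kernel of the evaluation map. As $U$ is
simple, $\Hom(U,N)=0$. Let $N'\subset N$ be the part of the Harder--Narasimhan
filtration with slopes greater than $\alpha-3$. Put $R=N/N'$ and $A=(U\otimes W)/N'$.
The sheaf $A$ is an extension of $F$ by $R$ and a quotient of $U\otimes W$. This shows
that it is torsion free and gives the bounds on its slopes.

We have $\Hom(U,N')=0$ and $\Ext^2(U,N')\simeq\Hom(N',U(-3))^*=0$. Hence
$\chi(U,N')\le0$ and $\chi(U,A)=\dim W-\chi(U,N')\ge\dim W$.
\carre

\section{Slopes Outside the Shadows}

\subsection{A bound for all slopes}

\begin{proposition}\label{line}
Let $\mu\in I_\alpha$ be rational, $\mu\ge0$. Then
\[
\beta(\mu)\le\psi(\mu)\quad\text{if }\mu\notin S_\alpha,\qquad\qquad
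\beta(\mu)\le h_\alpha\,\frac{\mu+3}{\alpha+3}\quad\text{if }\mu\in S_\alpha .
\]
\end{proposition}

\Proof Put $\gamma=\psi(\mu)/(\mu+3)$ in the first case and $\gamma=h_\alpha/(\alpha+3)$
in the second. In both cases $\gamma>0$. By \ref{V1} with $z=-3$ and by the definition of
$S_\alpha$, we have $\psi^*(y)\le\gamma(y+3)$ for every rational $y\in[0,\mu]$.

Let $E$ be torsion free with $\mu_{\max}(E)\le\mu$, and apply \ref{cover} with $U=\OO$.
Summing over the stable factors of $A$, and using $d(R)+3r(R)\le0$, we obtain
\[
h^0(E)\le\chi(A)\le\gamma\big(d(A)+3r(A)\big)\le\gamma\big(d(F)+3r(F)\big)
\le\gamma(\mu+3)\,r(E).
\]
\carre

\subsection{Proof of Theorem \ref{A}}

The upper bound is \ref{line}. By \ref{dlp} there is a semistable sheaf $E$ of rank $r$ and
slope $\mu$ with $\chi(E)=\lfloor r\psi(\mu)\rfloor$. Since $h^2(E)=0$, we have
$h^0(E)\ge\chi(E)$. This gives the maximum for each rank. As $\psi(\mu)$ is rational, it also
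gives $\beta(\mu)=\psi(\mu)$.

The shadows which meet $[m,m+1)$ are the $S_\alpha$ with $m\le\alpha<m+1$. The
corresponding intervals $I_\alpha$ are disjoint modulo $1$, so
$\sum r_\alpha^{-2}\le3\sum x_\alpha\le3/2$. From $h_\alpha\le P(\alpha)$ we get
$h_\alpha/(\alpha+3)\le\frac\alpha2+\frac13$, whence
$w_\alpha\le2r_\alpha^{-2}/(\alpha+5)$. The estimate of the total length follows.
\carre

\section{Morphisms from an Exceptional Bundle}

In this chapter and the next, $U=E_\alpha$, $\mu$ is a rational number with
$\alpha<\mu<\alpha+x_\alpha$, and $L$ is the affine function of \ref{intro2}. The slope
of $L$ is $\alpha+3-T$, where
\[
T=\frac1{r_\alpha^2(\mu-\alpha)}\ >\ 3-x_\alpha .
\]
We will use two linear forms on $K(\PP^2)$:
\[
p(X)=\mu\,r(X)-d(X),\qquad\vartheta(X)=r(X)L(\mu(X))-\chi(X).
\]
Here $r(X)L(\mu(X))$ is understood as a linear form in $r(X)$ and $d(X)$. They are
related by
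\begin{equation}\label{theta}
r_\alpha\,\vartheta(X)=\frac{p(X)}{p(U)}-\chi(X,U).
\end{equation}
Indeed, both sides vanish on $U$ and on the classes of slope $\mu$ and discriminant
$\delta(\mu)$, and both take the value $-r_\alpha$ on the class of a point.

\subsection{The number $\kappa$}

\begin{proposition}\label{max}
The maximum in \eqref{kappa} exists. We have $\alpha+\kappa\ge3-x_\alpha$ and
\[
\psi(-\kappa)\ \le\ L(-\kappa)\ \le\ \psi^*(-\kappa).
\]
\end{proposition}

\Proof Let $Y$ be the set in \eqref{kappa}. It contains all sufficiently negative
integers. For $\alpha-3+x_\alpha\le y<\alpha$ we have
\[
L(y)-g_\alpha(y)=r_\alpha^{-2}-(3-T)(\alpha-y)\ >\ r_\alpha^{-2}-x_\alpha(3-x_\alpha)=0 .
\]
By \eqref{g}, the number $\nu=\sup Y$ is therefore at most $\alpha-3+x_\alpha$. The rational numbers
slightly greater than $\nu$ are not in $Y$, so $\psi(\nu)\le L(\nu)$ by continuity. It
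remains to show that $\nu\in Y$.

Suppose that $\nu$ lies in an interval $I_\varepsilon$. On each half of $I_\varepsilon$
the function $\psi-L$ is affine with rational coefficients, and $\psi^*$ differs from
$\psi$ only at $\varepsilon$. Hence the supremum is attained.

Suppose that $\nu$ lies in no such interval. Then $\nu$ is irrational, and the ranks of
exceptional slopes tending to $\nu$ tend to infinity. So $\psi^*(y)$ tends to $\psi(\nu)$ as
$y$ tends to $\nu$, and we get $L(\nu)=\psi(\nu)=P(\nu)-\frac12$. Thus $\nu$ is a root of the
rational quadratic polynomial $f=P-\frac12-L$. As $f(\alpha)=\Delta_\alpha-\frac12<0$,
the slope $\alpha$ lies between the two roots, and $\nu$ is the smaller one.

By \ref{chw}, $\nu$ is an endpoint of some $I_\varepsilon$. Two rational affine functions
which agree at an irrational point are equal, so $L=\psi$ on the half of
$I_\varepsilon$ adjacent to $\nu$. If $\nu=\varepsilon-x_\varepsilon$, the other root of $f$ is
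$\varepsilon-3+x_\varepsilon<\nu$, which is impossible. If $\nu=\varepsilon+x_\varepsilon$, the other
root is $\varepsilon+3-x_\varepsilon$, so $\varepsilon>\alpha-3$. Comparing the slopes of $L$ and $\psi$
gives $\varepsilon=\alpha-T<\alpha-3+x_\alpha$. Then $\varepsilon$ is an exceptional slope in
$I_{\alpha-3}$ different from $\alpha-3$, which is also impossible.
\carre

Let $X$ be a stable sheaf, or the dual class of a stable sheaf. The definition of
$\kappa$, and the inequality $\psi^*\le L$ on $[\alpha,\mu]$, give
\begin{equation}\label{sign}
\vartheta(X)>0\ \text{ if }-\kappa<\mu(X)<\alpha,\qquad
\vartheta(X)\ge0\ \text{ if }\alpha\le\mu(X)\le\mu .
\end{equation}

\subsection{The upper bound}

The number $\kappa$ was defined by means of Euler characteristics. We first show that
bundles with special cohomology do no better.

\begin{lemma}\label{special}
Let $N$ be a stable bundle of slope $y<\alpha$ such that $p(N)\le\hom(N,U)\,p(U)$.
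Then $y\le-\kappa$.
\end{lemma}

\Proof Apply \ref{cover} to the exceptional bundle $U^*$ and the sheaf $N^*$. We get
$0\to R\to A\to F\to0$ with $F\subset N^*$, and we claim that
\begin{equation}\label{chain}
p(A^\vee)\le p(F^\vee)\le p(N)\le\hom(U^*,N^*)\,p(U)\le\chi(A^\vee,U)\,p(U).
\end{equation}
Note that $p(X^\vee)=\mu\,r(X)+d(X)$. The slopes of $R$ are at most $-\alpha-3<-\mu$. This
gives the first inequality, which is strict unless $R=0$. The quotient $C=N^*/F$
satisfies $d(C)\ge-y\,r(C)$, and $y<\mu$. This gives the second inequality, which is
strict unless $r(C)=d(C)=0$. The third is the hypothesis, and the last comes from
\ref{cover}.

By \eqref{theta} and \eqref{chain} we have $\vartheta(A^\vee)\le0$. For each stable factor $X$ of
$A$, the slope of $X^\vee$ lies in $[y,\alpha]$. Assume that $y>-\kappa$. Then
\eqref{sign} forces all these slopes to be equal to $\alpha$, and $\vartheta(A^\vee)=0$. So
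equality holds throughout \eqref{chain}. It follows that $A$ and $N^*$ have the same
rank and degree. Hence $y=\alpha$, a contradiction.
\carre

\begin{proposition}\label{syz}
Let $E$ be a torsion free sheaf with $\mu_{\max}(E)\le\mu$, let $W\subset\Hom(U,E)$ be a
subspace, and let $N$ be the kernel of $U\otimes W\to E$. Then $N$ is locally free and all its
slopes are at most $-\kappa$.
\end{proposition}

\Proof The sheaf $N$ is saturated in $U\otimes W$, so it is locally free. We may assume
that $N\ne0$. Let $N_1\subset N$ be a saturated stable subsheaf of slope $y=\mu_{\max}(N)$.
It is locally free and $y\le\alpha$. If $y=\alpha$ then $N_1\simeq U$, whereas
$\Hom(U,N)=0$. So $y<\alpha$.

The inclusion $N_1\subset U\otimes W$ is given by a linear map $W^*\to\Hom(N_1,U)$. Hence
$N_1\subset U\otimes W_1$ for a subspace $W_1\subset W$ of dimension at most $\hom(N_1,U)$.
Put $N_2=N\cap(U\otimes W_1)$. The quotient $(U\otimes W_1)/N_2$ embeds in $E$, so $p$ is
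nonnegative on it. Moreover $r(N_2)\ge r(N_1)$ and $\mu(N_2)\le y$. Therefore
\[
\hom(N_1,U)\,p(U)\ \ge\ \dim(W_1)\,p(U)\ \ge\ p(N_2)\ \ge\ p(N_1),
\]
and we conclude by \ref{special}.
\carre

The inequality of Theorem \ref{C} follows. Take $W=\Hom(U,E)$ and let $F$ be the image of the
evaluation map. By \ref{syz} we have $d(N)+\kappa\,r(N)\le0$, whence
\[
\dim(W)\,r_\alpha(\alpha+\kappa)\ \le\ d(F)+\kappa\,r(F)\ \le\ (\mu+\kappa)\,r(E).
\]

\subsection{Description of extremal sheaves}\label{desc}

Let $V=V_{-\kappa}$ be the bundle of \ref{Vy}. Put $\tau=p(V)/p(U)$, and let $a$, $b$ be
positive integers with $a/b=\tau$.

\begin{theorem}\label{kron}
Let $\varphi:V\otimes\C^b\to U\otimes\C^a$ be semistable as a Kronecker module. Then
$\varphi$ is injective, and its cokernel $E$ is torsion free and semistable of slope $\mu$.
If $\varphi$ is stable, so is $E$.
\end{theorem}

\Proof Consider an exact sequence $0\to K\to E\to Q\to0$ with the following property:
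\begin{itemize}
\item[$(*)$] $Q$ is nonzero and torsion free, $\mu_{\max}(Q)\le\mu$, and $p\le0$ on every
quotient of $K$.
\end{itemize}
We claim that $p(Q)\le0$, and that if $\varphi$ is stable then $p(Q)=0$ only when $K=0$.

Let $W$ be the image of $\C^a\to\Hom(U,Q)$ and let $H'$ be the kernel of this map. Let
$N$ be the kernel of the surjection $U\otimes W\to Q$. Then $\varphi$ induces a morphism
$u:V\otimes\C^b\to N$, whose cokernel $C$ is a quotient of $K$. The form $d+\kappa r$ is
nonnegative on the image of $u$, because $V$ is stable of slope $-\kappa$. It is nonpositive
on $N$, by \ref{syz}. Thus
\[
\mu\,r(C)\ \le\ d(C)\ \le\ -\kappa\,r(C).
\]
It follows that $r(C)=d(C)=0$ and $d(N)=-\kappa\,r(N)$. So the transpose of $u$ identifies
$N^*$ with a locally free subsheaf of $(V\otimes\C^b)^*$, which is zero or has slope $\kappa$.
Consequently $N=V\otimes(\C^b/H)$ for a subspace $H$, and $u$ is the projection. We obtain
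$\varphi(V\otimes H)\subset U\otimes H'$ and
\[
p(Q)=(a-\dim H')\,p(U)-(b-\dim H)\,p(V)=(\tau\dim H-\dim H')\,p(U)\ \le\ 0 .
\]
If $\varphi$ is stable and $p(Q)=0$, then $H=0$ and $H'=0$, because $H'\ne\C^a$. In that case
$Q=E$. This proves the claim.

Let $E_0$ be the quotient of $E$ by its torsion subsheaf. If $E_0$ had slopes less than $\mu$,
the corresponding Harder--Narasimhan quotient $Q$ would satisfy $(*)$ and $p(Q)>0$.
So all slopes of $E_0$ are at least $\mu$, and $p(E)\le p(E_0)\le0$. On the other hand
$p(E)=p(\ker\varphi)$, and this number is positive if $\ker\varphi\ne0$, since the slopes of
$\ker\varphi$ are at most $-\kappa$. Hence $\varphi$ is injective and $p(E)=p(E_0)=0$.

The torsion of $E$ therefore has finite length. It vanishes, because $E$ has a locally free
resolution of length one. As $U$ and $V$ have different slopes, $E\ne0$. So $E$ is semistable of
slope $\mu$. Finally, every nonzero torsion free quotient of $E$ of slope $\mu$ satisfies
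$(*)$. If $\varphi$ is stable, the claim shows that such a quotient is $E$ itself.
\carre

We can now finish the proof of Theorem \ref{C}. Put $n=\chi(V,U)$. Since
$\Ext^2(V,U)\simeq\Hom(U,V(-3))^*=0$, we have $n\le\hom(V,U)$. By \ref{max} we have
$\vartheta(V)\le0$, with equality if $\kappa$ is not an exceptional slope. By \eqref{theta} this means
that $\tau\le n$, with equality if $\kappa$ is not exceptional. Moreover $p(V)>2$ and
$p(U)<r_\alpha x_\alpha<\frac12$, so $\tau>4$. In particular the rational number $\tau+1/\tau$ is not an
integer.

If $\kappa$ is exceptional, then $V=E_\kappa^*$, and $\tau$ and $n$ are the numbers which appear in
the definition of the gaps. Thus, if $\mu$ does not lie in a gap, either $\tau=n$ or
$\tau+1/\tau<n$. In the first case we use \ref{KM}\,(a) with $b=1$, and in the second we use
\ref{KM}\,(b). We obtain a stable $\varphi$, whose cokernel $E$ is stable of slope $\mu$ by \ref{kron}.
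Applying $d+\kappa r$ to the resolution of $E$ gives
\begin{equation}\label{count}
a\,r_\alpha(\alpha+\kappa)=(\mu+\kappa)\,r(E).
\end{equation}
As $\Hom(U,V)=0$, we have $\hom(U,E)\ge a$. So $E$ attains the bound.
\carre

\section{Slopes in a Shadow}

We now prove Theorem \ref{B}. In \ref{low} and \ref{reg} we assume that $\alpha\ge0$ and that
$\mu\in S_\alpha$, $\mu\ne\alpha$.

\subsection{The lower bound}\label{low}

Put $L_0(y)=h_\alpha(y+3)/(\alpha+3)$. We have $L(\alpha)=L_0(\alpha)$ and
$L(\mu)=\psi(\mu)<L_0(\mu)$, so $L>L_0$ to the left of $\alpha$. On $[0,\alpha)$ we have
$\psi^*\le L_0$ by \ref{V1}. On $(-3,0)$ we have $\psi^*\le0<L_0$ by \eqref{g} applied to $\OO$.
Hence $\kappa\ge3$.

Assume that $\mu$ does not lie in a gap, and let $E$ be the stable sheaf constructed in
\ref{desc}. We have $H^0(V)=0$ and $H^2(U)=0$. With \eqref{count} this yields
\[
h^0(E)\ \ge\ a\,\chi(U)\ =\ h_\alpha\,\frac{\mu+\kappa}{\alpha+\kappa}\,r(E),
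\]
which is part (ii). Part (i) follows from Theorem \ref{C} when $\alpha=0$, and from \ref{line}
when $\kappa=3$.

\subsection{The upper bound for regular $\kappa$}\label{reg}

The remaining case of Theorem \ref{B} is the following.

\begin{proposition}
If $\kappa$ is regular, every torsion free sheaf $E$ with $\mu_{\max}(E)\le\mu$ satisfies
$h^0(E)\le h_\alpha\,r(E)\,(\mu+\kappa)/(\alpha+\kappa)$.
\end{proposition}

\Proof The number $k=\kappa-3$ satisfies the hypothesis of \ref{V2}, with
$\varepsilon=\eta-3$. Put
\[
\sigma=\frac{L(-\kappa)-1}{k},\qquad z=-3+\frac1\sigma,\qquad\gamma=\frac{h_\alpha}{\alpha-z}.
\]
By \ref{max} we have $L(-\kappa)\ge\psi(-\kappa)=\psi(k)$. So $\sigma\ge\sigma_0\ge1/x_0$ and
$-3<z\le-3+x_0$. Consider the linear form
\[
\Lambda=\chi+\sigma(d-zr)=\chi-r+\sigma(d+3r)
\]
on $K(\PP^2)$. It has three properties.

\medskip

(a) \emph{If $X$ is stable of slope $y\in[0,\mu]$, then $(1+\sigma/\gamma)\chi(X)\le\Lambda(X)$.
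Equality holds for $X=U$.} The inequality amounts to $\chi(X)/r(X)\le\gamma(y-z)$. This
is clear for $y=\alpha$. For $y\ne\alpha$ it follows from \ref{V1}, because
$\psi(\mu)<L_0(\mu)\le\gamma(\mu-z)$.

\medskip

(b) \emph{If $X$ is stable of slope $y\in(-\kappa,-3]$, then $\Lambda(X)\le0$.} Indeed, \ref{V2}
gives $\psi^*(y)=\psi^*(-3-y)\le1-\sigma(y+3)$.

\medskip

(c) \emph{We have $\Lambda+\vartheta=c\,(d+\kappa r)$, where
$c=(1+\sigma/\gamma)h_\alpha/(\alpha+\kappa)$.} Indeed, $\Lambda+\vartheta$ is a linear form in $r$ and $d$
alone. It vanishes on classes of slope $-\kappa$, by the choice of $\sigma$. The constant is found
by evaluating at $U$.

\medskip

Now apply \ref{cover} to $\OO$ and $E$. Let $R'\subset R$ be the part of the
Harder--Narasimhan filtration with slopes greater than $-\kappa$, and put $B=A/R'$. The
sheaf $B$ is a quotient of $A$ and an extension of $F$ by $R/R'$. So it is torsion free, with slopes in
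$[0,\mu]$, and \eqref{sign} gives $\vartheta(B)\ge0$. Using (a) for the stable factors of $A$,
(b) for those of $R'$, and then (c), we get
\[
(1+\sigma/\gamma)\,h^0(E)\ \le\ \Lambda(A)\ \le\ \Lambda(B)\ \le\ c\,\big(d(B)+\kappa\,r(B)\big).
\]
The slopes of $R/R'$ are at most $-\kappa$. Hence the last term is at most
$c\,(d(F)+\kappa\,r(F))\le c\,(\mu+\kappa)\,r(E)$. This proves the proposition, and with it
Theorem \ref{B}.
\carre

\subsection{Arbitrary discriminants}

Up to multiples of the class, the value of $\beta$ also decides the existence of
semistable sheaves with many sections when the discriminant is prescribed and larger than that of an
extremal sheaf.

\begin{corollary}
Let $E$ be a semistable sheaf of slope $\mu$ with $h^0(E)=\beta(\mu)r(E)$, such as those provided by
Theorems \ref{A} and \ref{B}. Let $v$ be a class of rank $r>0$ and slope $\mu$ with
$\Delta(v)>\Delta(E)$, and let $k\ne\beta(\mu)r$ be a positive integer. Then $k<\beta(\mu)r$ if and only
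if, for some $m>0$, there is a semistable sheaf of class $mv$ with at least $mk$ independent
sections.
\end{corollary}

\Proof The existence of such a sheaf gives $k\le\beta(\mu)r$ by definition. Conversely, assume that
$k<\beta(\mu)r$. For a small rational $t>0$ the class
\[
v'=v-(1-t)\frac r{r(E)}[E]
\]
has rank $tr$, slope $\mu$ and discriminant $\Delta(E)+(\Delta(v)-\Delta(E))/t\ge\delta(\mu)$. Choose
$m$ such that $j=m(1-t)r/r(E)$ is an integer. By \ref{dlp} there is a semistable sheaf $E'$ of
class $mv'$. Then $E^{\oplus j}\oplus E'$ is semistable of class $mv$. It has at least
$m(1-t)\beta(\mu)r$ independent sections, and this is at least $mk$ when $t$ is small.
\carre

\end{document}
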